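# The free energy cost of arbitrary overlap profiles in spin glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

Franz, Parisi and Virasoro (FPV), and later Astuti, Franz and Parisi, estimated by a variational ansatz that an overlap interface costs a free energy of order $|p_2-p_1|^{5/2}L^{D-5/2}$. We study the Ising spin glass on a $D$-dimensional lattice in the mean field limit, at any temperature below $T_c$ and without a Landau expansion. We prove that every overlap profile $p(x)$ with values in the bulk of the Parisi measure costs, up to constant factors,

$$\langle p,(-\Delta)^{3/2}p\rangle+\sum|\nabla p|^{5/2}.$$

The second term contains the FPV law. The first is nonlocal and is absent from the earlier interface calculations. It dominates when $|p_2-p_1|\ll 1/L$, where the cost becomes $|p_2-p_1|^2L^{D-3}$, and in this regime we compute its coefficient exactly.

## 1 Introduction

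An ordered phase survives fluctuations only if it is expensive to make its order parameter vary in space. In a Heisenberg ferromagnet a rotation by $\varepsilon$ over a length $L$ costs $\varepsilon^2L^{D-2}$. This one formula gives both the $1/k^2$ propagator of spin waves and the lower critical dimension $2$.

For spin glasses the analogous experiment was introduced by FPV [1, 2]. Two real replicas share the same disorder, and their overlap is held at $p_1$ and $p_2$ on two planes at distance of order $L$. Near $T_c$, FPV found a cost proportional to $|p_2-p_1|^{5/2}L^{D-5/2}$, which points to a lower critical dimension $5/2$. Astuti, Franz and Parisi [3] obtained the same scaling for a large class of effective Hamiltonians and studied its prefactor. A related calculation exists for hierarchical models [4], and simulations support the exponent [5, 6].

These calculations have three limitations. They maximize over a small family of trial functions, so they estimate the cost from one side only. They treat slowly varying profiles in one direction. Finally, a cost of order $|p_2-p_1|^{5/2}$ has zero second derivative at $p_1=p_2$, whereas the Gaussian replica theory has a finite propagator, of order $1/k^3$ at nonzero overlap [7, 8]. A comparable mismatch between perturbative and non-perturbative regimes was recently analysed, through a scaling hypothesis, for two coupled mean field systems [9].

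Here we address all three points in a microscopic model. We bound the cost of an arbitrary profile from above and below by the same two-term functional. For an interface with $\varepsilon=|p_2-p_1|$ this gives, uniformly in $\varepsilon$ and $L$,

$$\delta F\asymp \varepsilon^{2}L^{D-3}+\varepsilon^{5/2}L^{D-5/2}.$$

Thus the scaling of [2, 3] holds for $\varepsilon\gtrsim1/L$ and fails for $\varepsilon\ll 1/L$. In the second regime the overlap has a stiffness of order $|k|^3$, which we determine exactly.

The cost of overlap profiles in the Kac limit was introduced by Franz and Toninelli [10]. Our lower bounds use the interpolation of Guerra and Talagrand [11, 12]. Our upper bounds adapt the incremental constructions of Subag and Montanari [13, 14], whose multi-species spherical version is due to Huang and Sellke [15]. They also use the TAP correction of Chen, Panchenko and Subag [16, 17].

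Section 2 defines the model and Section 3 sets up the two variational bounds. Section 4 states and proves the results. The appendices contain the probabilistic arguments.

## 2 The model

Each site of the torus $\Lambda=(\mathbb Z/L\mathbb Z)^D$, $L\ge4$, carries a cell of $N$ Ising spins. Let $\Delta$ be the lattice Laplacian, fix $\kappa>0$, and set $K=(1-\kappa\Delta)^{-1}$. This symmetric kernel is positive, has row sums one and decays exponentially. With independent standard Gaussian couplings we take

$$H(\sigma)=\sum_{x,y\in\Lambda}\sqrt{\frac{K_{xy}}{2N}}\sum_{i,j\le N}J^{xy}_{ij}\sigma_{xi}\sigma_{yj}$$

and Boltzmann weight $e^{\beta H}$, with $\beta>1$. If $R_x=\sigma_x\cdot\tau_x/N$ is the local overlap, then $\mathbb E H(\sigma)H(\tau)=\frac N2\langle R,KR\rangle$. The replicated action involves $K^{-1}$, so its spatial part is the term $\mathrm{Tr}|\nabla Q|^2$ of [2, 3].

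For a function $\tilde m:[0,1]\to[0,1]$, not necessarily monotone, the Parisi functional is

$$\mathcal P(\tilde m)=\Phi(0,0)-\frac{\beta^2}2\int_0^1s\,\tilde m(s)\,ds,\qquad \partial_s\Phi+\frac{\beta^2}{2}\big(\Phi''+\tilde m\,\Phi'^2\big)=0,$$

with $\Phi(1,y)=\log2\cosh y$. The $y$-derivatives of $\Phi$ are bounded and $0<\Phi''\le1$. These standard bounds do not use monotonicity.

Let $m$ be the minimizer among distribution functions. Lopatto [18] proved that for every $\beta>1$ the measure $dm$ has support $[0,q_{EA}]$. It consists of an atom at $q_{EA}$ and a smooth density $P=m'$. In particular $P>0$ on an open dense subset of $[0,q_{EA}]$. We fix

$$0<a'<a<b<b'<q_{EA}\quad\text{with } P>0 \text{ on }[a',b'].$$

A *profile* is any function $p:\Lambda\to[a,b]$.

For the minimizer, let $dX_s=\beta^2m\,\Phi'(s,X_s)\,ds+\beta\, dB_s$ with $X_0=0$. Put $M_s=\Phi'(s,X_s)$ and $\chi_s=\Phi''(s,X_s)$. Itô's formula gives

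$$dM=\beta\chi\,dB,\qquad d\chi=-\beta^2m\chi^2ds+\beta\Phi'''dB. \tag{1}$$

On $[0,q_{EA}]$ the optimality condition $\mathbb EM_s^2=s$ holds [18, 19]. With (1) and $\chi=1-M^2$ at $q_{EA}$, it implies

$$\beta^2\mathbb E\chi_s^2=1,\qquad \bar\chi(s):=\mathbb E\chi_s=\int_s^1m. \tag{2}$$

We also need the mean cube of the local susceptibility, $W(s)=\mathbb E\chi_s^3$.

Let $Z(p,\nu)$ be the partition function of two real replicas restricted to $\max_x|R_x-p(x)|\le\nu$. The cost of $p$, in units of $NT$, is

$$I(p)=2|\Lambda|\,\mathcal P(m)-\lim_{\nu\to0}\lim_{N\to\infty}\frac1N\mathbb E\log Z(p,\nu).$$

The inner limit may be read as either $\liminf$ or $\limsup$; all our bounds hold for both. The first term is the unconstrained value, by Guerra's bound and Proposition 4 below with constant $p$.

Constants $C$ depend only on $D,\beta,\kappa$ and the fixed intervals, unless stated otherwise. On an edge, $\nabla f$ is the difference of $f$ across it. At a site, $|\nabla f|$ is the largest such difference.

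## 3 Variational approach

### 3.1 Bounds from below

Call a pair $(c,\tilde m)$ *admissible* if $\tilde m:[0,1]\to[0,1]$ is nondecreasing on $[0,c)$ and on $[c,1]$, and $\tilde m(c^-)\le2\tilde m(c^+)$. Let $Q(u)$ be the quantile function of the distribution function equal to $\tilde m/2$ on $[0,c)$ and to $\tilde m$ on $[c,1]$. Let $S=\min(Q,c)$. These are the same-replica and different-replica overlaps of FPV.

**Proposition 1.** Let $c=Kp$. For any admissible pairs $(c(x),m_x)$,

$$I(p)\ge\frac{\beta^2\kappa}2\sum_{\langle xy\rangle}G_{xy}-2\sum_x\big[\mathcal P(m_x)-\mathcal P(m)\big], \tag{3}$$

where $G_{xy}=(\nabla c)^2-\int_0^1\big[(\nabla Q)^2+(\nabla S)^2\big]du$.

The next lemma controls the second sum. It and Proposition 1 are proved in Appendix A.

**Lemma 2.** Let $\tilde m=m+h'$ take values in $[0,1]$, with $h$ supported in $[a',b']$ and $\beta^2|h|\le\alpha\le1/4$. Then

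$$\mathcal P(\tilde m)-\mathcal P(m)\le\frac{\beta^6}{2(1-2\alpha)}\int Wh^2\,ds+\frac C\alpha\Big(\int|h|\,ds\Big)^2. \tag{4}$$

For the first sum, join the pairs at $x$ and $y$ by a path of admissible pairs $(c_t,m_t)$, $0\le t\le1$, with $m_t=m$ outside $[a',b']$. In that interval $m_t$ may jump at $c_t$, and it may have one further upward jump of size $j$ at a point $d_t$. We require $c_t,d_t$ to be Lipschitz. Away from the jumps, $m_t(s)$ must be Lipschitz in $(t,s)$, with $\partial_sm_t$ bounded below by a positive constant.

**Lemma 3.** With derivatives taken away from the jumps,

$$G_{xy}\ge\int_0^1dt\Big\{\big[m_t(c_t^-)-m_t(c_t^+)\big]\dot c^2-j\dot d^{\,2}-\int\frac{\dot m_t^2}{\partial_sm_t}\,ds\Big\}.$$

*Proof.* Each quantile is Lipschitz in $t$, so $(\nabla Q)^2+(\nabla S)^2\le\int_0^1(\dot Q^2+\dot S^2)\,dt$. On a plateau the quantile moves with the corresponding jump. Elsewhere its velocity is $-\dot m_t/\partial_sm_t$.

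Below $c_t$ we have $du=dm_t/2$, and both $Q$ and $S$ contribute. Above $c_t$ we have $du=dm_t$, and only $Q$ contributes. The plateaus of $Q$ and $S$ at height $c_t$ have lengths $m_t(c_t^+)-m_t(c_t^-)/2$ and $1-m_t(c_t^-)/2$. Adding these contributions gives the claim. ∎

For $m_t=m$ the right side vanishes, which is the cancellation found by FPV. We use two perturbations of $m$.

**The wedge** is the quadratic smoothing of [2, 3] with a site-dependent width $\delta(x)$. With $P_*=\min_{[a',b']}P$, put

$$m_x=m+P_*(s-c+\delta)\,1_{(c-\delta,c)}+P_*(s-c-\delta)\,1_{[c,c+\delta)}.$$

It is admissible for small $\delta$, and $\int h^2\le C\delta^5$. Interpolating $c$ and $\delta$ linearly in Lemma 3 gives

$$G_{xy}\ge P_*\,\frac{\delta(x)+\delta(y)}2\,\big[(\nabla c)^2-(\nabla\delta)^2\big]. \tag{5}$$

**The screened charge** produces the new term. Fix $j=\frac14\min(m(a'),1-m(b'))$ and put

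$$m_x=m+\eta_x+j\big[1_{s\ge c-\theta/j}-1_{s\ge c}\big],\qquad \int\eta_x\,ds=-\theta(x).$$

The last term of $m_x$ is a narrow spike of signed area $\theta(x)$ next to $c(x)$. The Lipschitz function $\eta_x$ cancels this area. The pair is admissible if $\eta_x$ is supported in $[a',b']$ and $\theta$, $\eta_x$, $\partial_s\eta_x$ are small.

For either sign of $\theta$, the downward jump at $c$ is $j$ and $d=c-\theta/j$. Interpolating $c$ and $\theta$ linearly, along any such path $\eta_t$, gives

$$G_{xy}\ge2\nabla c\,\nabla\theta-\frac{(\nabla\theta)^2}{j}-\int_0^1dt\int\frac{\dot\eta_t^2}{P+\partial_s\eta_t}\,ds. \tag{6}$$

### 3.2 Bounds from above

A *path through $p$* is a continuous, piecewise $C^1$ curve $q(t)\in\mathbb R^\Lambda$ with $\dot q_x>0$. It runs from the constant $0$ to the constant $b'$ and visits $p$. We write $\gamma=Kq$.

A *clock* for the cell $x$ is an increasing, piecewise $C^1$ family of stopping times $T_x(t)$, running from $0$ to $b'$, with $\mathbb EM^2_{T_x(t)}=q_x(t)$. We use two kinds. The first is $T_x=q_x$. The second agrees with $q_x$ up to a fixed level $s_0$ and afterwards is a function of $t$ and $\chi_{s_0}$.

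In Appendix B we grow two replicas along the path and let them separate at $p$. This proves

$$I(p)\le2\beta^2\sum_x\Big[\int_0^{b'}\bar\chi\,ds-\int\mathbb E\Big(\chi_{T_x}\sqrt{\dot T_x\dot\gamma_x}\Big)dt\Big]. \tag{7}$$

**Proposition 4.** Let $\bar m_{xy}=\int_0^1m\big(vq_x+(1-v)q_y\big)\,dv$. Then

$$I(p)\le\int dt\,\Big\{\frac{\beta^2}4\sum_{x,y}K_{xy}(q_x-q_y)^2\dot{\bar m}_{xy}+\beta^2\sum_x\mathbb E\Big[\chi_{T_x}\big(\sqrt{\dot T_x}-\sqrt{\dot\gamma_x}\big)^2\Big]+C\sum_x\|T_x-q_x\|_\infty^2\dot\gamma_x\Big\}. \tag{8}$$

*Proof.* In (7) write $2\sqrt{\dot T\dot\gamma}=\dot T+\dot\gamma-(\sqrt{\dot T}-\sqrt{\dot\gamma})^2$. We have

$$\int\mathbb E(\chi_T\dot T)\,dt=\int_0^{b'}\bar\chi\,ds=\int\bar\chi(q)\dot q\,dt.$$

By (1) and the Lipschitz continuity of $m$,

$$\mathbb E\chi_T-\bar\chi(q)=-m(q)\big(\mathbb EM_T^2-q\big)+O(\|T-q\|_\infty^2),$$

and the first term on the right vanishes. By (2), what remains is $\beta^2$ times the integral of

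$$\sum_x\bar\chi(q_x)(\dot q-K\dot q)_x=-\frac14\sum_{x,y}K_{xy}\,\bar m_{xy}\,\partial_t(q_x-q_y)^2 .$$

Integrate this by parts. ∎

For $T_x=q_x$, (8) implies

$$I(p)\le C\int dt\,\Big\{\sum_{x,y}K_{xy}(q_x-q_y)^2\dot q_x+\sum_x\frac{(K\dot q-\dot q)_x^2}{\dot q_x}\Big\}. \tag{9}$$

The first term penalizes carrying a gradient along the path. The second penalizes removing it quickly.

## 4 New results

Define

$$\mathcal A(p)=\langle p,(-\Delta)^{3/2}p\rangle,\qquad\mathcal B(p)=\sum_{\langle xy\rangle}|p(x)-p(y)|^{5/2},\qquad\Upsilon(q)=\kappa^{3/2}\sqrt{\frac{P(q)}{2W(q)}} .$$

**Theorem 1.** There is a constant $C$ such that, for every $L$ and every profile,

$$C^{-1}\big[\mathcal A(p)+\mathcal B(p)\big]\le I(p)\le C\big[\mathcal A(p)+\mathcal B(p)\big].$$

**Theorem 2.** Let $p(x)=p_0+\varepsilon f_0(x/L)$, where $p_0\in(a,b)$ and $f_0$ is a fixed nonconstant trigonometric polynomial of period one. If $L\to\infty$ and $\varepsilon L\to0$, then $I(p)\sim\Upsilon(p_0)\,\mathcal A(p)$.

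For even $L$, let $I_L(p_1,p_2)$ be the least cost of a profile equal to $p_1$ on the plane $x_1=0$ and to $p_2$ on the plane $x_1=L/2$. Between the planes the profile is arbitrary in $[a,b]$; in [3] it is confined to $[p_1,p_2]$.

**Theorem 3.** Let $\varepsilon=|p_2-p_1|$. Uniformly in $L$ and in $p_1,p_2\in[a,b]$,

$$I_L(p_1,p_2)\asymp\varepsilon^2L^{D-3}+\varepsilon^{5/2}L^{D-5/2}.$$

If $L\to\infty$, $\varepsilon L\to0$ and $p_1\to p_0$, then

$$I_L(p_1,p_2)\sim\frac{8\pi^3}{7\zeta(3)}\,\Upsilon(p_0)\,\varepsilon^2L^{D-3}.$$

### 4.1 Decomposition into scales

Fix a smooth nonincreasing $\varphi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The profile smoothed on the length $1/r$ is

$$U_r=\varphi\big(-\Delta/(4Dr^2)\big)\,p.$$

It equals $p$ for $r\ge1$. For $r\le1$ let $k_r(x)=r^D(1+r^2|x|^2)^{-D}$, acting by convolution on periodic functions on $\mathbb Z^D$. For $r>1$ let $k_r=k_1$. Put

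$$g=|\nabla p|,\qquad g_r=k_r*g,\qquad g_*=\sup_rg_r.$$

Then $g\le g_*\le C$, and $g_*$ is comparable at neighbouring sites. We use three standard estimates:

$$\sum_xg_*^{5/2}\le C\,\mathcal B(p), \tag{10}$$

$$|\nabla^i\partial_r^{\,l}U_r|\le Cr^{i-l-1}g_r\qquad(1\le i+l\le3,\ r\le1), \tag{11}$$

$$\sum_x\int_0^1\Big(|\nabla(p-U_r)|^2+r^2|\nabla\partial_rU_r|^2+r^4|\partial_rU_r|^2\Big)dr\le C\,\mathcal A(p). \tag{12}$$

The first is the Hardy–Littlewood maximal theorem [20], and the third is Plancherel's identity. For (11), write the left side as a Fourier multiplier acting on $\nabla p$. The multiplier is smooth, is supported in $|k|\le Cr$, and has $n$-th derivatives $O(r^{i-l-1-n})$. Its kernel is therefore $O(r^{i-l-1}k_r)$.

### 4.2 The lower bound in Theorem 1

The operators $K$ and $K^{-1}$ commute with $\nabla$ and are bounded on $\ell^2$ and $\ell^{5/2}$. Hence $\mathcal A$ and $\mathcal B$ take comparable values at $p$ and at $c=Kp$. In this subsection $U_r,g,g_*,\mathcal A,\mathcal B$ refer to $c$.

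**Step 1: wedges.** For $A\ge2$ define

$$e(x)=\sup_{0<r\le1}\min\big(r,\;A^2|\nabla U_r(x)|/r\big).$$

By (11), $e\le\min(1,CAg_*^{1/2})$ and $|\nabla e|\le CA^2g_*$. Use the wedge with $\delta=\lambda e$ and $\lambda$ small. Then (3)–(5) and (10) give

$$I\ge C^{-1}\lambda\sum_xe\,g^2-C_A\lambda^3\mathcal B .$$

At each site with $g>0$, one of the following holds.

- $Ag^{1/2}\ge1$. Taking $r=1$ shows $e\ge g^{1/2}$.
- $Ag^{1/2}<1$, and $|\nabla U_r|\ge g/2$ for some $r\in[g^{1/2},Ag^{1/2}]$. Again $e\ge g^{1/2}$.
- Neither holds. Then $\int_0^1|\nabla(c-U_r)|^2dr\ge(A-1)g^{5/2}/4$.

Summing and using (12), we get $\sum g^{5/2}\le\sum eg^2+C\mathcal A/A$. Choosing $\lambda$ small in terms of $A$, we obtain

$$\mathcal B\le C_A'\,I+C\mathcal A/A. \tag{13}$$

**Step 2: screened charges.** Let $f_r(x)$ be $\partial_rU_r(x)$ clipped to $[-1,1]$. By (11), $|f_r|\le\min(1,Cg_*/r^2)$. Set $s_1=\min(a-a',b'-b)$ and

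$$\theta=\lambda\int_0^1rf_r\,dr,\qquad\eta_x(s)=-\frac\lambda{2s_1}\int_{|s-c(x)|/s_1}^1f_r(x)\,dr,$$

with $\eta_x(s)=0$ for $|s-c(x)|\ge s_1$. Then $\int\eta_x=-\theta(x)$ and $|\partial_s\eta_x|\le C\lambda$, so this is admissible for small $\lambda$. Along an edge we interpolate $c$ and $f_r$ linearly.

Consider first the gain in (6). Without clipping, $\sum\nabla c\,\nabla\theta$ would equal

$$\lambda\Big\langle c,-\Delta\int_0^1(c-U_r)\,dr\Big\rangle\ge\frac{\lambda\,\mathcal A}{\sqrt{8D}} .$$

Clipping acts only when $r^2\le Cg_*$, and it changes $\nabla f_r$ by at most $Cg_*/r$. It therefore changes the gain by at most $C\lambda\sum g_*^{5/2}\le C\lambda\mathcal B$.

For the losses we use Hardy's inequality, $\int_0^1\big(\int_v^1F\big)^2dv\le4\int_0^1r^2F^2dr$. The negative terms in (6) are at most

$$C\lambda^2\int_0^1\Big[r^2(\nabla f_r)^2+(\nabla c)^2\big(f_r(x)^2+f_r(y)^2\big)\Big]dr .$$

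Since $\int f_r^2\,dr\le Cg_*^{1/2}$, their sum is at most $C\lambda^2(\mathcal A+\mathcal B)$ by (10) and (12).

Outside the spike, $|h(s)|\le\lambda\int_{|s-c|/s_1}^1r|f_r|\,dr$. Inside the spike, which has width $|\theta|/j$, one must add at most $|\theta|$. Hence

$$\int h^2ds\le C\lambda^2\int_0^1r^4f_r^2\,dr+C|\theta|^3 .$$

Moreover $|\theta|\le C\lambda g_*^{5/6}$, because $\min(1,v)\le v^{5/6}$. So the site terms in (3) also sum to at most $C\lambda^2(\mathcal A+\mathcal B)$.

Fixing $\lambda$ small gives $\mathcal A\le CI+C\mathcal B$. Together with (13) for large $A$, this yields $\mathcal A+\mathcal B\le CI$.

### 4.3 The upper bound in Theorem 1

Stretches of the path that are constant in $x$ cost nothing in (9). So we may assume that $p$ is not constant, and it suffices to join $p$ to a constant below $b'$. The same construction for $-p$, reflected and reversed, gives the part of the path that ends at $p$.

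Let $\alpha$ be a small constant, chosen below. The symbol $\lesssim$ allows constants that depend on $\alpha$.

**A local scale.** For $r=1,\frac12,\frac14,\dots$ let $\Omega_r=\{x:g_r(x)\ge\alpha^2r^2\}$. Define

$$\delta_i=C_0\sum_rr^{1+i}\,k_r*1_{\Omega_r},\qquad\delta=\delta_0,\qquad\rho=(\delta_4/\delta)^{1/4}.$$

Here $\delta>0$, since $\Omega_r=\Lambda$ for small $r$.

The function $g_r(x)$ changes by a bounded factor when $r$ is halved or $x$ moves by $1/r$. So if $g_r(x)$ is much larger than $\alpha^2r^2$, a ball of radius about $1/r$ around $x$ lies in $\Omega_{r'}$ for a dyadic $r'\in[r/2,r]$. For large $C_0$ this forces $\delta(x)>r$. Thus, with $C_0,C_1$ depending only on $D$,

$$\delta\le C_1,\qquad g_r(x)\le C_1\alpha^2r^2\quad\text{for }\delta(x)\le r\le1. \tag{14}$$

We also have

$$|\nabla^i\delta|\lesssim\delta\rho^i\quad(i=1,2),\qquad\delta\lesssim\rho\le1,\qquad\sum_x\delta\rho^4\lesssim\mathcal B(p). \tag{15}$$

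The first bound follows from $|\nabla^ik_r|\le Cr^ik_r$ and Hölder's inequality. The second follows from $\delta\le Cr+r^{-4}\delta_4$ at $r=\delta/2C$. The third follows from $\sum_rr^51_{\Omega_r}\lesssim g_*^{5/2}$ and (10).

By (11) and (14) we can choose $\alpha$ so that $|\partial_rU_r(x)|\le\alpha/2$ for $r\ge\delta(x)$. We also require $(C_1+3)\alpha<\min(a-a',b'-b)$. The large-scale part of the profile, $\bar U(x)=U_{\delta(x)}(x)$, then satisfies

$$|\bar U-p|\le\alpha/2,\qquad|\nabla^i\bar U|\lesssim\delta\rho^i\quad(i=1,2). \tag{16}$$

**The path.** For $t\le t_1=b+2\alpha$ define $z(x,t)>0$, $r(x,t)$ and $q$ by

$$\alpha\Big(z-\frac{\delta^2}z\Big)=t-\bar U,\qquad r=z+\delta,\qquad q=(\bar U+\alpha z)+(p-U_r).$$

The first bracket in $q$ is a rounded version of $\max(\bar U,t)$ and removes the large-scale slope. The second removes the shorter wavelengths one scale at a time.

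As $t\to-\infty$ we have $q\to p$, smoothly in the variable $-1/t$. The velocity is

$$\dot q=V\,(1-\Xi/\alpha),\qquad V=\frac{z^2}{z^2+\delta^2}=\alpha\dot r,\qquad \Xi=\partial_rU_r\big|_{r=r(x,t)},$$

so $V/2\le\dot q\le3V/2$.

Under a shift of $x$ by $y$, each of $\delta,\rho,r,V$ changes by at most a factor $C(1+|y|)^C$. This has two consequences. First, lattice differences of compositions obey the bounds given by the ordinary chain rule. Second, since $K$ is symmetric and decays exponentially, the Cauchy–Schwarz inequality bounds the cost (9) of this stretch by a constant times

$$\sum_x\int\Big(|\nabla q|^2+\frac{|\nabla^2\dot q|^2}{\dot q^2}\Big)\dot q\,dt. \tag{17}$$

**Estimates.** Regard $z$ and $V$ as functions of $(\bar U,\delta)$ at fixed $t$. Solving the quadratic equation shows that their partial derivatives of order $i=1,2$ are $O(r^{1-i})$ and $O(Vr^{-i})$. The first partial derivatives of $\bar U+\alpha z$ are $O(\delta/r)$. By (15) and (16),

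$$|\nabla^ir|\lesssim\delta\rho^i,\qquad|\nabla^iV|\lesssim V\delta\rho^i/r,\qquad|\nabla(\bar U+\alpha z)|\lesssim\delta^2\rho/r\lesssim\delta\rho^2/r .$$

Let $C_2$ bound the factor by which $r(x,t)$ changes within two lattice steps. Let $\Gamma_r(x)$ be the supremum of $r^{1+l-i}|\nabla^i\partial_r^{\,l}U_{r'}(x')|$ over $l\ge1$, $i+l\le3$, $|x'-x|\le2$ and $r/C_2\le r'\le C_2r$.

These derivatives vanish for $r>C_2$, and they depend only on $p-U_{r/2C_2}$. Applying (11) to that function gives $\Gamma_r\lesssim k_r*|\nabla(p-U_{r/2C_2})|$. So by (12), and by (11) and (14),

$$\sum_x\int\Gamma_r^2\,dr\lesssim\mathcal A(p),\qquad\Gamma_r\lesssim r^2\quad\text{for }r\ge\delta .$$

The chain rule now gives

$$|\nabla\Xi|\lesssim\frac{\Gamma_r}r+\frac{\delta\rho}r,\qquad|\nabla^2\Xi|\lesssim\Gamma_r+\frac{\Gamma_r}r\,\frac{\delta\rho}r+\Big(\frac{\delta\rho}r\Big)^2+\frac{\delta\rho^2}r .$$

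The dependence of $r$ on $x$ contributes $O\big((\Gamma_r/r)(\delta\rho/r)\big)$ to $\nabla q$. Since $(\Gamma_r/r)^2\lesssim\Gamma_r$ and $(\delta\rho/r)^2\le\delta\rho^2/r$, we conclude that

$$|\nabla q|+\frac{|\nabla^2\dot q|}{\dot q}\lesssim|\nabla(p-U_r)|+\Gamma_r+\frac{\delta\rho^2}r ,$$

where $r$ is held fixed in the first term on the right. Now $\dot q\,dt\lesssim dr$, and $r$ ranges over values above $\delta$. So (17) is $\lesssim\mathcal A+\sum\delta\rho^4\lesssim\mathcal A+\mathcal B$.

At $t=t_1$ we have $z\ge\max(1,\delta)$. Hence $q=t_1+\alpha\delta^2/z\le t_1+C_1\alpha$, and the first and second differences of $q$ are $\lesssim\delta\rho^2$. We finish with a straight segment to the constant $t_1+(C_1+1)\alpha$. Its velocity is bounded above and below, so it costs $\lesssim\sum\delta^2\rho^4\lesssim\mathcal B$. This completes the proof of Theorem 1.

### 4.4 Weak modulations

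Write $p=\sum_k\hat p_ke^{ikx}$, with mean $\bar p$, and let $\omega_k$ be the symbol of $-\Delta$. Fix $n_0$, and let $\Pi$ project on the modes $k=2\pi n/L$ with $0<|n|\le n_0$. Theorem 2 is a special case of the following statement.

**Proposition 5.** Suppose that $L\to\infty$, $\varepsilon L\to0$, $\bar p\to p_0$ and $\mathcal A(p)=O(\varepsilon^2L^{D-3})$. Then

$$I(p)\ge\Upsilon(p_0)\,\mathcal A(\Pi p)-o(\varepsilon^2L^{D-3}).$$

If $p=\bar p+\Pi p$, equality holds up to $o(\varepsilon^2L^{D-3})$.

*Proof.* Write $P,W$ for their values at $p_0$, and $\simeq$ for equality up to $o(\varepsilon^2L^{D-3})$. Sums over $k$ run over the retained modes, for which $\hat p_k=O(\varepsilon)$. Set

$$\mu_k=\beta^2\sqrt{\frac{2PW}{\kappa\omega_k}}\asymp L,\qquad\Sigma=L^D\sum_k\frac{\beta^2P\kappa\omega_k}{\mu_k}|\hat p_k|^2=\Upsilon(p_0)\,\mathcal A(\Pi p).$$

Both bounds use the function

$$f(x,s)=\psi\big(\sqrt L(s-\bar p)\big)\sum_k\hat p_ke^{ikx}e^{-\mu_k|s-\bar p|}.$$

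Here $\psi$ is an even smooth cutoff, equal to $1$ near $0$ and supported in $[-1,1]$. It changes the integrals below by exponentially small relative amounts. Note that $\partial_sf=O(\varepsilon L)=o(1)$.

*Lower bound.* Use the screened charge with $\eta_x=-Pf(x,\cdot)$, interpolated linearly along edges. Then $\theta$ has Fourier coefficients $2P\hat p_k/\mu_k$ to leading order, and $\theta=O(\varepsilon/L)$. Also $\hat c_k=\hat p_k(1+o(1))$. In (3) and (6),

$$\beta^2\kappa\sum\nabla c\,\nabla\theta\simeq2\Sigma,\qquad\sum(\nabla\theta)^2\simeq0,\qquad\frac{\beta^2\kappa}2\sum\int\frac{(\nabla\eta)^2}P\,ds\simeq\frac\Sigma2 .$$

Write $h=h^0+h^1$, where $h^0$ corresponds to a spike of zero width placed at $\bar p$. To leading order, $h^0$ has Fourier coefficients $\pm P\hat p_ke^{-\mu_k|s-\bar p|}/\mu_k$. Thus

$$\beta^6W\sum_x\int(h^0)^2ds\simeq L^D\sum_k\frac{\beta^6WP^2}{\mu_k^3}|\hat p_k|^2=\frac\Sigma2 .$$

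The remainder $h^1$ is bounded by $|\theta|$ and lives on a set of length at most $|c-\bar p|+|\theta|/j$. Since $\sum(c-\bar p)^2\le CL^3\mathcal A(p)$, we get $\sum_x\int(h^1)^2=O(\varepsilon^3L^{D-2})\simeq0$.

The last term of (4) is negligible because the support of $h^0$ shrinks to a point. Letting $\alpha\to0$ in (4), the total is $2\Sigma-\Sigma/2-\Sigma/2=\Sigma$.

*Upper bound.* Take $q_x(t)=t+f(x,t)$ for $0\le t\le b'$. This path is increasing and visits $p$ at $t=\bar p$.

Let $Y=\chi_{s_0}$ with $s_0=\bar p-3L^{-1/2}$. For $|s-\bar p|\le2L^{-1/2}$ and $|\ell|\le L^{-1/2}$, the quantity $s+Y\ell$ is a stopping time. Set $F(s,\ell)=\mathbb EM^2_{s+Y\ell}$. By (1), (2) and Itô's formula for $\chi^2$,

$$\partial_\ell F=\beta^2\mathbb E\big(Y\chi_{s+Y\ell}^2\big)=\beta^2W+o(1),\qquad\partial_sF=\beta^2\mathbb E\chi^2_{s+Y\ell}=1+O(|\ell|).$$

We have $q-\gamma=(1-K)f=O(\varepsilon L^{-2})$. So the equation $F(\gamma_x,\ell_x)=q_x$ has a solution $\ell_x(t)=O(\varepsilon L^{-2})$, which vanishes for $|t-\bar p|\ge L^{-1/2}$. Differentiating the equation gives

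$$\dot\ell=\frac{(1-K)\dot f+O(|\ell|)}{\beta^2W+o(1)} .$$

Use the clocks $T_x=\gamma_x+Y\ell_x$ in (8). The third term is $O(\varepsilon^2L^{D-4})$. The first two are, up to negligible errors,

$$\frac{\beta^2P}2\int\langle f,(1-K)f\rangle\,dt\simeq\frac\Sigma2,\qquad\frac1{4\beta^2W}\int\|(1-K)\dot f\|^2dt\simeq\frac\Sigma2 .$$

Their sum is $\Sigma$. ∎

### 4.5 Interfaces

We now prove Theorem 3. The profile $\frac12(p_1+p_2)+\frac12(p_1-p_2)\cos(2\pi x_1/L)$ and Theorem 1 give the upper estimate.

For any profile with the prescribed values, Hölder's inequality along lines gives $\mathcal B\ge C^{-1}\varepsilon^{5/2}L^{D-5/2}$. Averaging over the two planes gives

$$p_1-p_2=2\sum_{n\text{ odd}}\hat p_{k_n},\qquad k_n=(2\pi n/L,0,\dots,0),\quad -L/2<n\le L/2 .$$

By the Cauchy–Schwarz inequality,

$$\mathcal A\ge\frac{\varepsilon^2L^D}{4\sum_{n\text{ odd}}\omega_{k_n}^{-3/2}}\sim\frac{8\pi^3}{7\zeta(3)}\,\varepsilon^2L^{D-3}. \tag{18}$$

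Theorem 1 then gives the lower estimate.

Now let $\varepsilon L\to0$. By Theorem 1, near-minimizers have $\mathcal A=O(\varepsilon^2L^{D-3})$. Hence $\bar p-p_1=O(\varepsilon)$, and the modes with $|n|>n_0$ contribute only $O(\varepsilon/n_0)$ to $p_1-p_2$. Apply Proposition 5, apply the Cauchy–Schwarz step of (18) to $\Pi p$, and let $n_0\to\infty$. This gives the sharp lower bound.

The profiles with $\hat p_{k_n}\propto|n|^{-3}$ for odd $|n|\le n_0$ take values between $p_1$ and $p_2$. By Proposition 5 they attain the bound as $n_0\to\infty$. ∎

## 5 Conclusions

In the mean field limit, the cost of an overlap profile consists, up to constant factors, of two terms. The local term $|\nabla p|^{5/2}$ establishes the scaling of [2, 3] from both sides, at all temperatures below $T_c$ and in any geometry. The nonlocal term is a stiffness $\Upsilon|k|^3$, with the same power of $k$ as the Gaussian theory [7, 8]. Its coefficient depends on the overlap and the temperature only through $P$ and $W$. The two terms exchange dominance when the amplitude of a modulation is comparable to its wave number.

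The following reading of the result is heuristic. Setting the cost at scale $\ell$ to order one gives typical fluctuations

$$|\Delta q|\sim\min\big(\ell^{1-2D/5},\;\ell^{(3-D)/2}\big).$$

The first expression, quoted in [3], applies for $D<5$, and the Gaussian one applies for $D>5$. Below five dimensions the fluctuations lie outside the range of the quadratic term. This would explain why a $1/k^3$ propagator does not imply a lower critical dimension $3$.

Our theorems take $N\to\infty$ before $L\to\infty$, so they do not determine the lower critical dimension of the Edwards–Anderson model. They exclude the endpoints $q=0$ and $q=q_{EA}$. We have also not computed the crossover function or the exact coefficient of the local term.

## Appendix A: Interpolation and the site term

**Proof of Proposition 1.** By continuity we may assume that all $Q_x$ are step functions on a common partition of $[0,1)$. Define

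$$\pi_x(u)=\begin{pmatrix}Q_x&S_x\\S_x&Q_x\end{pmatrix}\quad(u<1),\qquad\pi_x(1)=\begin{pmatrix}1&c(x)\\c(x)&1\end{pmatrix}.$$

Since $Q_x\pm S_x$ are nondecreasing, the increments of $\pi_x$ are positive semidefinite.

Take a Ruelle cascade whose parameters are the points of the partition, with the last one sent to $1$. On its leaves take independent Gaussian fields $z_{xi}\in\mathbb R^2$, with covariance $\beta^2\pi_x(u)$ between leaves that separate at level $u$. Put

$$\Theta(u)=\frac{\beta^2}2\sum_{r,r'=1}^2\langle\pi^{rr'}(u),K^{-1}\pi^{rr'}(u)\rangle .$$

Write $\Theta=\Theta_+-\Theta_-$ with $\Theta_\pm$ nonnegative and nondecreasing. Let $y_\pm$ be independent Gaussian fields on the leaves with covariances $N\Theta_\pm$.

On the constrained configurations we compare

$$\beta H(\sigma)+\beta H(\tau)+y_+\qquad\text{and}\qquad\sum_{x,i}z_{xi}\cdot(\sigma_{xi},\tau_{xi})+y_- .$$

Let $R^{rr'}$ be the four overlaps between two pairs of replicas. The covariance of the first process minus that of the second is

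$$\frac{N\beta^2}2\sum_{r,r'}\big\|K^{1/2}R^{rr'}-K^{-1/2}\pi^{rr'}\big\|^2\ge0 .$$

On the diagonal this is $O(N\nu^2)$, because $c=Kp$. By Gaussian interpolation, the first process has the smaller value of $N^{-1}\mathbb E\log Z$, up to $O(\nu^2)$.

Drop the constraint from the second process, which then factorizes over spins. Below $c(x)$ the two replicas feel the same field, with cascade parameter $m_x/2$. Above $c(x)$ they feel independent fields, with parameter $m_x$. As in [12], each pair of spins therefore contributes $2\Phi_{m_x}(0,0)$. The fields $y_\pm$ contribute $\frac12\int u\,d\Theta_\pm$. Hence

$$\lim_{\nu\to0}\limsup_N\frac1N\mathbb E\log Z(p,\nu)\le2\sum_x\Phi_{m_x}(0,0)-\frac12\Big[\Theta(1)-\int_0^1\Theta\,du\Big].$$

Using $K^{-1}=1-\kappa\Delta$,

$$\frac12\Big[\Theta(1)-\int_0^1\Theta\,du\Big]=\beta^2\sum_x\int_0^1s\,m_x\,ds+\frac{\beta^2\kappa}2\sum_{\langle xy\rangle}G_{xy}.$$

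This gives (3). ∎

**Proof of Lemma 2.** Tildes denote the objects built from $\tilde m$. Let $\Psi(s,n)=\inf_y[\Phi(s,y)-ny]$, and let $\upsilon(s,n)$ be $\Phi''$ at the minimizer. Then $\chi_s=\upsilon(s,M_s)$ and

$$\partial_s\Psi=-\tfrac{\beta^2}2(\upsilon+mn^2),\qquad\partial_n^2\Psi=-1/\upsilon .$$

The function $\upsilon$ is Lipschitz in $n$. Indeed $\partial_n\upsilon=\Phi'''/\Phi''$. Along $X$, the drifts of $\Phi''$ and $\Phi'''$ are $-\beta^2m\chi\,\Phi''$ and $-3\beta^2m\chi\,\Phi'''$. Since $|\Phi'''|\le2\Phi''$ at $s=1$, the Feynman–Kac formula gives $|\Phi'''|\le2e^{3\beta^2}\Phi''$ everywhere.

Apply Itô's formula to $\Psi(s,\tilde M_s)$ and to $\tilde\Psi(s,\tilde M_s)$, which agree at $s=1$. With $\upsilon=\upsilon(s,\tilde M_s)$ and $e=\tilde\chi-\upsilon$, we find

$$\mathcal P(\tilde m)-\mathcal P(m)=\frac{\beta^2}2\int\Big[h'\big(\mathbb E\tilde M_s^2-s\big)-\mathbb E\frac{e^2}\upsilon\Big]ds .$$

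Integrate by parts and use (2) on the support of $h$. The right side becomes

$$\frac{\beta^2}2\int\mathbb E\Big[-\beta^2h(2\upsilon e+e^2)-\frac{e^2}\upsilon-\beta^2h(\upsilon^2-\chi^2)\Big]ds .$$

Since $\upsilon\le1$ and $\beta^2|h|\le\alpha$, completing the square bounds the first two terms by $\beta^4h^2\upsilon^3/(1-2\alpha)-\alpha e^2$.

Drive $M$ and $\tilde M$ by the same Brownian motion, and put $\mathcal D^2=\int\mathbb Ee^2ds$. Gronwall's inequality gives $\mathbb E(\tilde M_s-M_s)^2\le C\mathcal D^2$, so $\mathbb E|\upsilon-\chi|\le C\mathcal D$. Therefore

$$\mathcal P(\tilde m)-\mathcal P(m)\le\frac{\beta^6}{2(1-2\alpha)}\int Wh^2+C\mathcal D\int|h|-\frac{\alpha\beta^2}2\mathcal D^2 .$$

Maximizing over $\mathcal D$ gives (4). ∎

## Appendix B: Construction of the two replicas

We prove (7). Here $L$ and the path are fixed, and constants may depend on them.

**Step 1: two magnetization vectors.** By a time change, $dM_{T_x(t)}=\beta\chi_{T_x}\dot T_x^{1/2}dB^x_t$ for a Brownian motion $B^x$. Let $t_*$ be the time at which $q=p$. For each spin $(x,i)$ take an independent copy of $B^x$ up to $t_*$, the trunk, and continue it by two independent branches.

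The endpoints of the martingales form vectors $w^1,w^2\in[-1,1]^{\Lambda\times N}$. In every cell their empirical laws converge to the law of $M_{b'}$, and $R_x(w^1,w^2)\to p(x)$.

We now couple these variables to the disorder, using Gaussian conditioning as in [21, 14]. Choose a time grid that contains $t_*$ and is uniform on each smooth piece. In step $k$, let $\xi_x^k\in\mathbb R^N$ be the normalized Brownian increments and $v_x^k$ the martingale increments. The Brownian bridges within steps are independent of the disorder.

Process the trunk, then the first branch, then the second. Let $\hat v_x^k$ be $v_x^k$ orthogonalized against all earlier increments in the same cell. The increments are orthogonal in expectation, so by the law of large numbers

$$\|\hat v_x^k-v_x^k\|^2=o(N),\qquad\|\hat v_x^k\|^2/N\to q_x(t_k)-q_x(t_{k-1}).$$

Write $H(w)=\frac12\langle w,\mathsf Jw\rangle$ with $\mathsf J$ symmetric; then $\|\mathsf J\|=O(1)$ with high probability. Once $\hat v^k$ is formed, reveal all the vectors $\mathsf J_{xy}\hat v_y^k$. Given the past, $\mathsf J$ restricted to the orthogonal complements of the earlier increments has its original law.

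Consider the component of $(\mathsf J\hat v^k)_x$ orthogonal to all increments formed so far. These components are independent over $x$ and isotropic Gaussian, with variance $\sum_yK_{xy}\|\hat v_y^k\|^2/N$ per coordinate. Normalize them, add independent Gaussians in the finitely many missing directions, and use the results as $\xi_x^{k+1}$. The first step of the trunk and of each branch uses independent Gaussians instead. The $\xi$'s then have exactly the prescribed law.

Now expand $H\big(\sum_k\hat v^k\big)$ along either branch. The diagonal terms are $O(\sqrt N)$. By the martingale property, the only off-diagonal terms of order $N$ are

$$\frac1N\langle\hat v^{k+1},\mathsf J\hat v^k\rangle\to\sum_x\sqrt{\frac{\gamma_x(t_k)-\gamma_x(t_{k-1})}{t_{k+1}-t_k}}\int_{t_k}^{t_{k+1}}\beta\,\mathbb E\big(\chi_{T_x}\dot T_x^{1/2}\big)dt ,$$

with the term at the branching omitted. As the grid is refined, $\beta H(w^1)/N$ and $\beta H(w^2)/N$ therefore approach

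$$\mathcal E=\beta^2\sum_x\int\mathbb E\Big(\chi_{T_x}\sqrt{\dot T_x\dot\gamma_x}\Big)dt .$$

**Step 2: the free energy around each vector.** Let $\mathcal S(w)$ be the set of $n$-tuples $(\sigma^1,\dots,\sigma^n)$ such that, in every cell, all $R_x(\sigma^l,w)$ and all $R_x(\sigma^l,\sigma^{l'})$ with $l\ne l'$ are within $\alpha$ of $R_x(w,w)$. Put

$$\mathcal T(w)=\frac1{nN}\log\sum_{\mathcal S(w)}\exp\Big(\beta\sum_l\big[H(\sigma^l)-H(w)\big]\Big).$$

For a single Sherrington–Kirkpatrick cell we use two published results.

- There is a continuous functional $\mathrm{TAP}$ of the empirical law of $w$ with the following property. For any accuracy, if $n$ is large and $\alpha$ is small, then for large $N$, with probability at least $1-e^{-N}$, $\mathcal T(w)$ equals $\mathrm{TAP}$ to that accuracy for all $w$ [16, Theorem 1].
- For $s$ in the support of the Parisi measure, the value of $\mathrm{TAP}$ at the law of $M_s$ is $\mathcal P(m)-\beta^2\int_0^s\bar\chi$ [17, Section 1.2].

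Round the coordinates of $w^1,w^2$ to a fine fixed grid. This changes their energies, overlaps and empirical laws arbitrarily little. The rounded vectors belong to a deterministic set of size $e^{CN}$, and their limiting empirical law is still the same in all cells.

On $\mathcal S(w)$ the exponent has variance $O(Nn+Nn^2\alpha)$. Gaussian concentration and a union bound show that $\mathcal T$ is uniformly close to $\mathbb E\mathcal T$ on that deterministic set, once $n$ is large and $\alpha$ is small.

For fixed $w$, interpolate between the kernel $K$ and the identity kernel, which describes independent cells. The covariances differ by sums of terms $\frac N2\langle R,(1-K)R\rangle\ge0$. Within one tuple every overlap $R$ is constant in $x$ up to $O(\alpha)$, so the diagonal terms contribute only $O(n\alpha^2)$. Thus $\mathbb E\mathcal T(w)$ is at least the sum of its single-cell values minus $O(n\alpha^2)$.

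Taking $n$ large and then $\alpha$ small, we obtain with high probability and arbitrarily small error

$$\mathcal T(w^1),\ \mathcal T(w^2)\ \ge\ |\Lambda|\Big[\mathcal P(m)-\beta^2\int_0^{b'}\bar\chi\Big]. \tag{19}$$

**Step 3: pairing.** Take $(\sigma^l)\in\mathcal S(w^1)$ and $(\tau^l)\in\mathcal S(w^2)$, with $n\alpha\le1$. In each cell the Gram matrices of the vectors $\sigma^l-w^1$ and of the vectors $\tau^l-w^2$ have norm $O(N)$. Hence

$$\frac1{n^2}\sum_{l,l'}\big[R_x(\sigma^l,\tau^{l'})-R_x(w^1,w^2)\big]^2\le\frac Cn .$$

So for some cyclic shift $i$, all but a fraction $C/(n\nu^2)$ of the pairs $(\sigma^l,\tau^{l+i})$ satisfy the constraint defining $Z(p,\nu)$.

There are at most $n2^n$ choices for the shift and the exceptional pairs. With high probability, the constrained and unconstrained partition functions both lie between $e^{-CN}$ and $e^{CN}$. It follows that

$$\frac1N\log Z(p,\nu)\ge\sum_{r=1}^2\Big[\frac{\beta H(w^r)}N+\mathcal T(w^r)\Big]-\frac C{n\nu^2}-o(1).$$

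Gaussian concentration turns this into a bound on the expectation. Inserting the limit $\mathcal E$ and (19), and letting $n\to\infty$, gives (7). ∎
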